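# A short proof of global solvability for the Wick stochastic Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaligotla and Lototsky proved that the Wick stochastic Burgers equation, with noise in the coefficients up to second order, has a unique global solution in the Kondratiev space. Their proof bounds each chaos coefficient by a multivariate Catalan number and uses several theorems on deterministic parabolic equations. We give a short, self-contained proof. The chaos coefficients are summed before they are estimated, which reduces convergence to one scalar inequality. The deterministic part follows from the energy estimate for the heat equation. The proof treats the line and the circle together and needs fewer hypotheses.

## 1. The theorem

Let $G$ be the line or the circle, let $0<T<\infty$, and let $\xi_1,\xi_2,\dots$ be independent standard Gaussian variables. On $(0,T]\times G$ consider

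$$
u_t+u\diamond u_x=u_{xx}+f+\sum_{k\ge1}(M_ku+g_k)\diamond\xi_k,\qquad u(0)=\varphi. \tag{1}
$$

Here $\diamond$ is the Wick product, $M_kv=a_kv_{xx}+b_kv_x+c_kv$, and $a_k,b_k,c_k,g_k,f$ are non-random measurable functions of $(t,x)$. We use the setting of [KL].

**Function spaces.** Functions may be complex-valued. The norm of $H^j=H^j(G)$ is $\|v\|_j=\|(1-\partial_x^2)^{j/2}v\|_{L_2}$. Put

$$
Y=L_2(0,T;L_2),\qquad W=L_2(0,T;H^2),\qquad X=W\cap C([0,T];H^1),
$$

with $\|v\|_X=\|v\|_W+\sup_t\|v(t)\|_1$. Evolution equations are understood in time-integrated form.

**Kondratiev spaces.** Fix weights $1<q_1\le q_2\le\cdots$ with $\sum_k1/q_k<\infty$. A multi-index $\alpha$ is a finitely supported sequence of nonnegative integers. Write $|\alpha|=\sum_k\alpha_k$ and $q^{p\alpha}=\prod_kq_k^{p\alpha_k}$, and let $e_k$ be the $k$th unit multi-index. Let $\mathrm H_\alpha=\prod_k\mathrm H_{\alpha_k}(\xi_k)$, where the $\mathrm H_n$ are the monic Hermite polynomials.

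For a Banach space $E$, the space $(\mathcal S)_{-1}(E)$ consists of the formal series $v=\sum_\alpha v_\alpha\mathrm H_\alpha$, with $v_\alpha\in E$, such that

$$
\|v\|_{-1,-\ell;E}^2=\sum_\alpha q^{-\ell\alpha}\|v_\alpha\|_E^2<\infty\quad\text{for some }\ell .
$$

This is the norm of [KL], written in the unnormalized basis $\mathrm H_\alpha$. The coefficient $v_0$ is the generalized expectation of $v$.

Since $Z=\sum_\alpha q^{-\alpha}=\prod_k(1-1/q_k)^{-1}$ is finite, the Cauchy–Schwarz inequality gives

$$
\|v\|_{-1,-2p;E}\ \le\ |v|_{p,E}:=\sum_\alpha q^{-p\alpha}\|v_\alpha\|_E\ \le\ Z^{1/2}\|v\|_{-1,-(2p-1);E}. \tag{2}
$$

So $v\in(\mathcal S)_{-1}(E)$ if and only if $|v|_{p,E}<\infty$ for large $p$.

**Solutions.** The $S$-transform of $v$ is $\tilde v(z)=\sum_\alpha v_\alpha z^\alpha$. By definition, it turns Wick products into ordinary products. For $\ell>0$ and $R>1$ let

$$
\mathbb K_\ell(R)=\Big\{z\in\mathbb C^{\mathbb N}:\ \sum_\alpha q^{\ell\alpha}|z^\alpha|^2<R^2\Big\}.
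$$

(For $R\le1$ this set is empty.) An element $u\in(\mathcal S)_{-1}(W)$ is a *strong chaos solution* of (1) if, for all $z$ in some $\mathbb K_\ell(R)$,

$$
\tilde u(t)=\tilde\varphi+\int_0^t\Big(\tilde u_{xx}-\tilde u\tilde u_x+f+\sum_kz_k(M_k\tilde u+g_k)\Big)ds
\quad\text{in }L_2,\quad 0\le t\le T. \tag{3}
$$

This is [KL, Definition 3.1], with the term $f$, omitted there by a misprint, restored.

**Theorem.** *Suppose that, for some $r>0$ and all $k$,*

$$
\sup|a_k|+\sup|b_k|+\sup|c_k|+\|g_k\|_Y\le q_k^r. \tag{4}
$$

*Let $f\in Y$ and $\varphi\in(\mathcal S)_{-1}(H^1)$, with $f$ and $\varphi_0$ real. Then (1) has exactly one strong chaos solution $u$. Its coefficients lie in $X$, and for all large $p$,*

$$
\sum_{\alpha\ne0}q^{-p\alpha}\|u_\alpha\|_X\le1. \tag{5}
$$

*In particular,*

$$
\|u\|_{-1,-2p;W}^2+\sup_{0\le t\le T}\|u(t)\|_{-1,-2p;H^1}^2<\infty. \tag{6}
$$

## 2. Previous work and what is new

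The main theorem of Kaligotla and Lototsky [KL, Theorem 3.3] gives existence, uniqueness and (6). Condition (4) and $f\in Y$ are standing assumptions there. Reality of $f$ and $\varphi_0$ is implicit there, and it cannot be dropped, because complex solutions of Burgers' equation can blow up [PS]. Their theorem also assumes:

- $\varphi_0\in H^2$;
- on the line, $\varphi_0\in L_1$, and both $f$ and an $x$-antiderivative of $f$ are bounded and Hölder continuous;
- on the circle, $f=0$.

The theorem above removes these three conditions, so it contains theirs.

The proof in [KL] is the only proof of their theorem that I know. Catalan numbers are also used for the Wick Navier–Stokes equations [MR], for Wick-polynomial equations [LPSZ1], and for Wick-type Schrödinger equations [CPS]. The work [LPSZ2] on Wick-analytic nonlinearities uses spaces larger than the Kondratiev space. The earlier method of [BDP] solves the $S$-transformed equation by a fixed point argument, for a different class of random perturbations.

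The contribution of this paper is the following simplification.

| Task | In [KL] | Here |
|---|---|---|
| Mean equation on the line | Hopf–Cole transformation, Schauder theory, Feynman–Kac formula, Sobolev regularity | Lemma 2 |
| Mean equation on the circle | A cited theorem of Kiselev et al. | Lemma 2 |
| Linear equations | A cited theorem on normal triples | Lemma 1 |
| Convergence of the chaos series | A multi-index majorant recursion, its generating function, Catalan and multinomial bounds | The scalar inequality (12) |

We use only Plancherel's theorem, the embedding $H^1\subset L_\infty$, Gronwall's inequality, the contraction principle, and elementary facts about power series. In particular, we need neither the characterization theorem for $S$-transforms nor an analytic implicit function theorem.

The triangular system (10) for the chaos coefficients is that of [KL], and we derive it again. Section 3 is classical in substance, and the norm cut-off used there is a standard device (see, for example, [GN]). The convergence argument is a form of Cauchy's method of majorants. Summing a coefficient recursion over total degree is also used for linear parametric elliptic equations in [CCDS] and [BCM].

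## 3. Two deterministic lemmas

Since $H^1\subset L_\infty$, there is a constant $\kappa$ such that

$$
\|vw_x\|_0\le\kappa\|v\|_1\|w\|_1. \tag{7}
$$

For $\psi\in H^1$ and $h\in Y$, the heat equation $v_t=v_{xx}+h$, $v(0)=\psi$, has exactly one solution in $W$. This solution lies in $X$ and satisfies

$$
\|v(t)\|_1^2+\int_0^t\|v\|_2^2\,ds\le A\Big(\|\psi\|_1^2+\int_0^t\|h\|_0^2\,ds\Big),\qquad A=e^{2T}. \tag{8}
$$

Indeed, at Fourier frequency $y$ the equation is the scalar ODE $\hat v'=(1-m)\hat v+\hat h$, where $m=1+y^2$. Its unique solution satisfies

$$
(m|\hat v|^2)'+m^2|\hat v|^2\le2m|\hat v|^2+|\hat h|^2.
$$

Multiply by $e^{-2t}$, integrate in time, and then integrate or sum over $y$. This gives (8). Continuity in $H^1$ follows by dominated convergence in $y$.

**Lemma 1.** *Let $N:[0,T]\times H^1\to L_2$ be continuous, with $N(t,0)=0$ and*

$$
\|N(t,v)-N(t,w)\|_0\le L\|v-w\|_1.
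$$

*For $\psi\in H^1$ and $h\in Y$, the problem*

$$
v_t=v_{xx}-N(t,v)+h,\qquad v(0)=\psi
$$

*has exactly one solution in $X$. It satisfies $\|v\|_X\le C(\|\psi\|_1+\|h\|_Y)$, where $C$ depends only on $L$ and $T$.*

*Proof.* For $w\in C([0,T];H^1)$, let $\Gamma w\in X$ solve the heat equation with initial value $\psi$ and source $h-N(\cdot,w)$. Use the norm $[w]=\sup_te^{-\lambda t}\|w(t)\|_1$ with $\lambda=2AL^2$. By (8),

$$
\|\Gamma v(t)-\Gamma w(t)\|_1^2\le AL^2[v-w]^2\int_0^te^{2\lambda s}ds\le\tfrac14e^{2\lambda t}[v-w]^2.
$$

So $\Gamma$ is a contraction with constant $1/2$. Its unique fixed point $v$ satisfies

$$
[v]\le2[\Gamma0]\le2\sqrt A\,(\|\psi\|_1+\|h\|_Y).
$$

Since $\|N(\cdot,v)\|_Y\le L\sqrt T e^{\lambda T}[v]$, another application of (8) bounds $\|v\|_X$. ∎

**Lemma 2.** *For real $\psi\in H^1$ and real $f\in Y$, the problem*

$$
U_t=U_{xx}-UU_x+f,\qquad U(0)=\psi
$$

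*has exactly one solution in $X$.*

*Proof.* For $\rho>0$ put $\theta(v)=\rho/\max(\rho,\|v\|_1)$. The map $v\mapsto\theta(v)v$ is the nearest-point projection onto the ball of radius $\rho$ in the Hilbert space $H^1$, so it is $1$-Lipschitz. By (7), Lemma 1 applies to $N(v)=\theta(v)^2vv_x$, with $L=2\kappa\rho$ and $h=f$. Let $U$ be the solution of this truncated equation. It is real, since $\bar U$ is also a solution.

The factor $\theta(U)$ does not depend on $x$, and $\int_GU^2U_x\,dx=0$. Multiplying the equation by $2U$ and integrating over $G$ therefore gives

$$
\frac{d}{dt}\|U\|_0^2+2\|U\|_1^2=2\|U\|_0^2+2\int_GfU\,dx\le3\|U\|_0^2+\|f\|_0^2.
$$

Hence $2\int_0^T\|U\|_1^2\,dt\le e^{3T}D$, where $D=\|\psi\|_1^2+\|f\|_Y^2$. Next, (7), (8) and $\theta\le1$ give

$$
\|U(t)\|_1^2\le2AD+2A\kappa^2\int_0^t\|U\|_1^2\cdot\|U\|_1^2\,ds.
$$

By Gronwall's inequality,

$$
\sup_t\|U(t)\|_1^2\le2AD\exp(A\kappa^2e^{3T}D).
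$$

This bound does not depend on $\rho$. For large $\rho$ we thus have $\theta(U)\equiv1$, and $U$ solves Burgers' equation.

Any two solutions in $X$, real or complex, solve the same truncated equation once $\rho$ is large. They coincide by Lemma 1. ∎

## 4. Proof of the theorem

By (4) and (7),

$$
\|M_kv\|_Y\le q_k^r\|v\|_W,\qquad
\|vw_x\|_{L_1(0,T;L_2)}\le\kappa\|v\|_W\|w\|_W,\qquad
\|vw_x\|_Y\le\kappa\|v\|_X\|w\|_X. \tag{9}
$$

Put $F_0=f$, $F_{e_k}=g_k$, and $F_\alpha=0$ for $|\alpha|\ge2$.

### Step 1. Equating coefficients

We show that $u\in(\mathcal S)_{-1}(W)$ is a strong chaos solution if and only if, for every $\alpha$,

$$
\partial_tu_\alpha=\partial_x^2u_\alpha-\sum_{\beta+\gamma=\alpha}u_\beta\,\partial_xu_\gamma+\sum_{k:\,\alpha_k>0}M_ku_{\alpha-e_k}+F_\alpha,\qquad u_\alpha(0)=\varphi_\alpha. \tag{10}
$$

Both sums in (10) are finite.

Choose $p\ge r+1$ with $|u|_{p,W}$ and $|\varphi|_{p,H^1}$ finite. On the polydisc $\{z:|z_k|\le q_k^{-p}\text{ for all }k\}$, the series $\tilde u$, $\tilde\varphi$ and $\sum z_kg_k$ converge absolutely in $W$, $H^1$ and $Y$, respectively. The series $\sum z_kM_k$ converges absolutely in the norm of operators from $W$ to $Y$. By (9), we may multiply these series and integrate in time term by term. So both sides of (3) are absolutely convergent power series with coefficients in $Y$. Equality of their coefficients is the integrated form of (10).

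The polydisc contains $\mathbb K_{2p}(2)$, because convergence of $\sum_j(q_k^{2p}|z_k|^2)^j$ forces $|z_k|<q_k^{-p}$. Thus (10) implies (3), at every $t$ for the time-continuous representative of $\tilde u$.

Conversely, every $\mathbb K_\ell(R)$ contains all sufficiently small points $(z_1,\dots,z_d,0,0,\dots)$, for each $d$. Thus (3) implies (10), by uniqueness of Taylor coefficients in finitely many variables.

### Step 2. Solving for the coefficients

First, any family $u_\alpha\in W$ that satisfies (10) lies in $X$. By (9), the right side of (10) is in $L_1(0,T;L_2)$, so every $u_\alpha$ is in $C([0,T];L_2)$. The inequality $\|v\|_1^2\le\|v\|_0\|v\|_2$ then puts every $u_\alpha$ in $L_4(0,T;H^1)$. By (7), all products in (10) are in $Y$. So $u_\alpha$ solves a heat equation with source in $Y$ and initial value in $H^1$, and hence $u_\alpha\in X$.

For $\alpha=0$, equation (10) is Burgers' equation. By Lemma 2 it has exactly one solution $u_0=U\in X$. For $\alpha\ne0$ it reads

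$$
\partial_tu_\alpha=\partial_x^2u_\alpha-(Uu_\alpha)_x+h_\alpha,
$$

where

$$
h_\alpha=F_\alpha+\sum_{k:\,\alpha_k>0}M_ku_{\alpha-e_k}-\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}u_\beta\,\partial_xu_\gamma .
$$

The source $h_\alpha$ involves only coefficients of order less than $|\alpha|$. By (9), it is in $Y$ when those coefficients are in $X$.

Apply Lemma 1 with $N(t,v)=(U(t)v)_x$ and $L=2\kappa\|U\|_X$. By induction on $|\alpha|$, the system (10) has exactly one solution with all $u_\alpha\in X$. Together with Step 1, this proves uniqueness in the theorem.

Lemma 1 and (9) also give one constant $C$ such that, for all $\alpha\neq0$,

$$
\|u_\alpha\|_X\le C\Big(\|\varphi_\alpha\|_1+\|F_\alpha\|_Y+\sum_{k:\,\alpha_k>0}q_k^r\|u_{\alpha-e_k}\|_X+\kappa\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\ne0}}\|u_\beta\|_X\|u_\gamma\|_X\Big). \tag{11}
$$

### Step 3. Convergence

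The idea is that the random part of the data, however large, becomes small when the weight exponent $p$ is increased. Put

$$
\delta(p)=\sum_{\alpha\ne0}q^{-p\alpha}\|\varphi_\alpha\|_1+(1+\|U\|_X)\sum_kq_k^{r-p}.
$$

This is finite for large $p$. Since the first sum omits $\alpha=0$, we have $\delta(p+1)\le\delta(p)/q_1$, so $\delta(p)\to0$. Fix any $p$ so large that $\delta=\delta(p)$ satisfies

$$
(2C+4\kappa C^2)\,\delta\le1.
$$

Define

$$
s_n=\sum_{1\le|\alpha|\le n}q^{-p\alpha}\|u_\alpha\|_X\in[0,\infty],\qquad s_0=0.
$$

Multiply (11) by $q^{-p\alpha}$ and sum over $1\le|\alpha|\le n+1$. All terms are nonnegative, so they may be rearranged freely, and the weights satisfy $q^{-p(\beta+\gamma)}=q^{-p\beta}q^{-p\gamma}$. The terms in parentheses in (11) contribute as follows.

- The data contribute at most $\sum_{\alpha\ne0}q^{-p\alpha}\|\varphi_\alpha\|_1+\sum_kq_k^{r-p}$.
- The linear terms contribute at most $(\|U\|_X+s_n)\sum_kq_k^{r-p}$, because $|\alpha-e_k|\le n$.
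- The quadratic terms contribute at most $\kappa s_n^2$, because $1\le|\beta|,|\gamma|\le n$.

Therefore

$$
s_{n+1}\le C\,(\delta+\delta s_n+\kappa s_n^2). \tag{12}
$$

If $s_n\le2C\delta$, then

$$
s_{n+1}\le C\delta\,(1+2C\delta+4\kappa C^2\delta)\le2C\delta.
$$

By induction, $s_n\le2C\delta\le1$ for all $n$. Letting $n\to\infty$ gives (5).

Finally, by (2), the series $u=\sum_\alpha u_\alpha\mathrm H_\alpha$ satisfies

$$
\|u\|_{-1,-2p;W}+\sup_t\|u(t)\|_{-1,-2p;H^1}\le|u|_{p,X}\le\|U\|_X+1.
$$

This proves (6). In particular $u\in(\mathcal S)_{-1}(W)$, so $u$ is a strong chaos solution by Step 1. ∎

## 5. Two remarks

**Individual coefficients.** The proof in [KL] also yields a bound of the form $\|u_\alpha\|_X\le B^{|\alpha|}q^{p\alpha}$ for $\alpha\ne0$. Estimate (5) gives this with $B=1$. It also gives a geometric bound on the truncation error:

$$
\sum_{|\alpha|>n}q^{-(p+1)\alpha}\|u_\alpha\|_X\le q_1^{-n-1}.
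$$

**Dirichlet conditions.** The forced equation on the circle and the Dirichlet problem are among the cases left untreated in [KL, Section 4]. The first is part of the theorem above. For homogeneous Dirichlet conditions on a bounded interval, replace $H^1$ by $H_0^1$, $H^2$ by $H^2\cap H_0^1$, and the Fourier transform by the sine series. Estimates (7)–(9), the inequality $\|v\|_1^2\le\|v\|_0\|v\|_2$, and the integrations by parts in Lemma 2 all remain valid. So the theorem holds in that case with the same proof.
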